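# The sharp rate for the nonlocal approximation of nonlinear diffusion in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Esposito and Wu proved that solutions of $\partial_t\mu=\operatorname{div}(\mu\nabla V_\varepsilon*F'(V_\varepsilon*\mu))$ converge to solutions of $\partial_t\rho=\Delta\rho^m$, without a rate. For radially nonincreasing kernels we prove that the error in the 2-Wasserstein distance is $O(\varepsilon)$. This holds in every dimension, for every $m\ge1$, and for every datum of finite entropy and second moment. The order is optimal for $m>1$. The same estimate gives an explicit rate for the noiseless $N$-particle system with random initial positions, throughout the regime $N\varepsilon^d\to\infty$.

## 1. Introduction

### 1.1 Setting

Let $\mathcal P_2$ be the set of probability measures on $\mathbb R^d$ with finite second moment $m_2$. Let $W$ be the 2-Wasserstein distance, and let $H(\rho)=\int\rho\log\rho$, with $H=+\infty$ if $\rho$ has no density.

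We fix $P\in C([0,\infty))\cap C^1((0,\infty))$ and $M\ge1$ such that
$$0<P(s)\le sP'(s)\le MP(s)\qquad(s>0).\tag{1.1}$$
The main examples are $P(s)=s^m$ with $m\ge1$. Put $F(s)=s\int_1^sP(r)r^{-2}dr$, so that $sF'-F=P$ and $F''=P'/s$.

The kernel $V\in C^2(\mathbb R^d)$ is an even probability density such that $V$, $\nabla V$ and $D^2V$ decay faster than any power. If $F'(0+)=-\infty$, as for the heat equation, we also assume $V(x)\ge ce^{-C|x|^2}$. For any kernel $K$ we write $K_\varepsilon=\varepsilon^{-d}K(\cdot/\varepsilon)$.

We compare the equations
$$\partial_t\mu+\operatorname{div}(\mu\,u[\mu])=0,\qquad u[\mu]=-\nabla V_\varepsilon*F'(V_\varepsilon*\mu),\tag{1.2}$$
$$\partial_t\rho=\Delta P(\rho).\tag{1.3}$$
A solution of (1.2) is a continuous curve in $(\mathcal P_2,W)$ that solves it in the sense of distributions. We write $S_t$ for the gradient flow semigroup of (1.3), which is a contraction on $(\mathcal P_2,W)$.

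The empirical measure $\mu^N_t=\frac1N\sum_i\delta_{x_i(t)}$ solves (1.2) when
$$\dot x_i=u[\mu^N_t](x_i),\qquad i=1,\dots,N.\tag{1.4}$$

### 1.2 Previous results

**Convergence.** The case $m=2$ was treated in [LM, CCP, BE]. The main theorem of Carrillo, Esposito and Wu [CEW, Theorem 2.2] gives narrow convergence when $F''(s)\asymp s^{m-2}$, $m>1$, for data of finite energy. Their particle approximation requires $\log N\gtrsim\varepsilon^{-2-d(m-1)}$. They leave open a quantitative particle approximation and the relaxation of the finite entropy assumption. Linear and fast diffusion were treated in [CJT, CESW], where the limit $\varepsilon\to0$ is again taken by compactness.

**Rates.** To my knowledge, rates for the limit from (1.2) to (1.3) are known only for $m=2$.

- Amassad and Zhou [AZ] obtained rates on the torus: $\sqrt\varepsilon$ for Lipschitz data when $d=1$, and also a rate in higher dimensions.
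- Carrillo, Elbar, Fronzoni and Skrzeczkowski [CEFS] obtained $\sqrt\varepsilon$ on the line for bounded data.
- Carrillo, Gwiazda and Skrzeczkowski [CGS] reached the order $\varepsilon$ when $d=1$, for interaction kernels that are convex on the half-line.

**Particles.** Oelschläger [Oe] treated $m=2$ and $N\varepsilon^d\to\infty$, for regular positive solutions. Kim and Park [KP] recently treated $m\ge2$ in this regime, for particles with Brownian noise. For fixed positive viscosity and regular positive data, they bound a modulated free energy by $C(\varepsilon+(N\varepsilon^d)^{-1/2})$. They reach the inviscid equation qualitatively, along suitably chosen sequences of viscosities and initial data.

### 1.3 New results

We call $V$ *radial* if it is a nonincreasing function of $|x|$.

**Theorem 1 (rate).** Let $0<\varepsilon\le1$, and let $\mu$ be any solution of (1.2) with $H(\mu_0)<\infty$.

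(a) If $V$ is radial, there is $C=C(d,P,V)$ such that for all $t\ge0$
$$W(\mu_t,S_t\mu_0)\le C\varepsilon\,\Big(H(\mu_0)_++\log\big(2+t+m_2(\mu_0)\big)\Big)^{1/2}.$$

(b) For general $V$, if $P(s)=s^m$ with $m>1$ and $\mu_0$ has compact support, then $\sup_{t\le T}W(\mu_t,S_t\mu_0)\le C\varepsilon^{2/3}$, with $C=C(d,m,V,T,\mu_0)$.

No bound on the initial energy is required. By (a) and contractivity, the solutions converge to $S_t\rho_0$ for an arbitrary $\rho_0\in\mathcal P_2$, provided $W(\mu_0^\varepsilon,\rho_0)\to0$ and $\varepsilon^2H(\mu_0^\varepsilon)\to0$.

For particles, fix $\alpha\in[1,2]$ such that $P(s)\le Cs^\alpha$ on $[0,1]$. One may always take $\alpha=1$, and for $P=s^m$ one takes $\alpha=\min(m,2)$. With $\alpha_*=2-\frac2{d+2}$, set
$$r(n)=\begin{cases}n^{-1},&\alpha>\alpha_*,\\ n^{-1}\log n,&\alpha=\alpha_*,\\ n^{-(\alpha-1)-2/(d+2)},&\alpha<\alpha_*.\end{cases}$$

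**Theorem 2 (particles).** Let $V$ be radial. Suppose the initial positions in (1.4) have a joint density $f_0$ on $\mathbb R^{dN}$ such that $H(f_0)\le NH_0$, where $H_0\ge0$, and $\mathbb E\,m_2(\mu_0^N)\le K$. There are constants $C$ and $n_0$, depending only on $d,P,\alpha,V,T,K$, such that for $\varepsilon\le1$ and $N\varepsilon^d\ge n_0$,
$$\mathbb E\sup_{t\le T}W^2(\mu^N_t,S_t\mu_0^N)\le C\big(\varepsilon^2(1+H_0)+r(N\varepsilon^d)\big).$$

Since $W(S_t\mu_0^N,S_t\rho_0)\le W(\mu_0^N,\rho_0)$, the particles converge to $S_t\rho_0$ whenever $\varepsilon\to0$ and $N\varepsilon^d\to\infty$, in each of the following cases.

- The initial positions are independent with law $\rho_0\in\mathcal P_2$, and $H(\rho_0)<\infty$. Here $H_0=H(\rho_0)_+$.
- The measure $\rho_0\in\mathcal P_2$ is arbitrary and $x_i(0)=y_i+\sigma g_i$. Here the $y_i$ are any points whose empirical measure tends to $\rho_0$ in $W$, the $g_i$ are independent standard Gaussians, $\sigma\to0$, and $\varepsilon^2\log(1/\sigma)\to0$. One takes $H_0=d\log(1/\sigma)$.

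For example, take the first case with $P=s^m$, $m>\alpha_*$, $d\ge2$ and $\rho_0$ compactly supported. The choice $\varepsilon=N^{-1/(d+2)}$ and the sampling bounds of [FG] give a root mean square error $O(N^{-1/(d+2)})$.

The order $\varepsilon$ and both thresholds are optimal.

**Theorem 3 (optimality).** Let $P(s)=s^m$ with $m>1$. In (b) and (c), assume $\operatorname{supp}V\subset\overline B_1$.

(a) For every positive function $e(\varepsilon)=o(\varepsilon)$ there is a bounded set $E$ of measure one such that the solutions with $\mu_0=\mathbf 1_E$ satisfy
$$\limsup_{\varepsilon\to0}\ \sup_{t\le1}\frac{W(\mu_t^\varepsilon,S_t\mu_0)}{e(\varepsilon)}=\infty.$$

(b) For every $c>0$ there are, along a sequence $\varepsilon\to0$, data $\mu^\varepsilon_0\to\rho_0=\mathbf 1_{[0,1]^d}$ with $\varepsilon^2H(\mu_0^\varepsilon)\to c$ such that $\mu_t^\varepsilon\to\rho_0\ne S_t\rho_0$ for all small $t>0$.

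(c) Suppose $N=j^d\to\infty$ and $N\varepsilon^d$ stays bounded. Then there are initial laws with $H_0$ and $K$ bounded for which $\mu_0^N$ tends to the uniform measure on a cube and no particle moves.

**Scope.** Our assumptions include all the power laws of [CEW], but not every nonlinearity or kernel allowed there. They exclude the nonsmooth kernels of [CGS]. We do not treat fast diffusion, drifts, noise, or completely deterministic initial positions.

### 1.4 The key estimate

Theorems 1 and 2 follow from one deterministic inequality, valid for all measure solutions. Put
$$v=V_\varepsilon*\mu,\qquad p=P(v),\qquad D(\mu)=\int F''(v)|\nabla v|^2\,dy.$$
Expressions containing $F''(v)$ or a division by $v$ are set to zero on $\{v=0\}$.

**Theorem 4 (stability).** Let $\mu$ solve (1.2), and let $\rho_t=S_t\rho_0$ with $\rho_0\in\mathcal P_2$. If $V$ is radial, then
$$W(\mu_t,\rho_t)\le W(\mu_0,\rho_0)+C\varepsilon\Big(1+\int_0^tD(\mu_s)\,ds\Big)^{1/2},\qquad C=C(d,M,V).$$
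For general $V$ the same bound holds with $(\varepsilon^2R)^{1/3}$ in place of $\varepsilon$, provided $R\ge\varepsilon$ and $\operatorname{supp}\rho_s\subset\overline B_R$ for $s\le t$.

As in [AZ], we differentiate $W^2$ in time. The resulting commutator is linear in the Hessian of the Brenier potential, which is only a measure. Where this Hessian is bounded, the remainder in the displacement convexity inequality absorbs the commutator. Where it is large, we cut it off using a sign: for radial kernels, the velocity $u[\mu]$ is repulsive in a localised sense (Lemma 6).

The extra variable used to prove this sign is modelled on work on the Kneser–Poulsen conjecture [Cs, BC]; see [AL] for Gaussian kernels. The Cauchy–Schwarz treatment of the commutator follows [CESW].

## 2. Preliminaries

By (1.1), the function $\Pi(s)=P(s)/s$ is nondecreasing, $P'\le M\Pi$, and $\Pi(\lambda s)\le\lambda^{M-1}\Pi(s)$ for $\lambda\ge1$.

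### 2.1 The local equation

The function $F$ is convex and superlinear, and it satisfies McCann's condition $sP'\ge(1-1/d)P$. Let $\mathcal F(\rho)=\int F(\rho)$. We use the following facts from [AGS, Proposition 9.3.9, Theorems 11.2.1 and 11.2.5].

The gradient flow $S_t$ of $\mathcal F$ is a contraction semigroup on $\mathcal P_2$ and solves (1.3). Each curve $\rho_t=S_t\rho_0$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, with nonincreasing speed. For $t>0$ it has a density and finite energy. For almost every $t$, its tangent velocity $U_t$ satisfies
$$\int U_t\cdot(\mathrm{id}-\mathcal T)\,d\rho_t\le\mathcal F(\nu)-\mathcal F(\rho_t)\tag{2.1}$$
for all $\nu\in\mathcal P_2$, where $\mathcal T$ is the optimal map from $\rho_t$ to $\nu$.

Comparing with $S_t\delta_0$, whose speed is bounded for $t\ge1$, gives
$$m_2(S_t\rho_0)^{1/2}\le m_2(\rho_0)^{1/2}+C(d,P)(1+t).\tag{2.2}$$

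### 2.2 The nonlocal equation

The function $\Gamma=|\nabla V|^2/V$, set to zero where $V=0$, is bounded and rapidly decreasing. Indeed, let $\Lambda=\sup_{B(x,1)}|D^2V|$. Taylor's formula and $V\ge0$ give $t|\nabla V(x)|\le V(x)+t^2\Lambda/2$ for $0<t\le1$. Taking $t^2=V/(V+\Lambda)$ gives $\Gamma\le\frac94(V+\Lambda)$.

In the rest of this section, constants may depend on $\varepsilon$ and $N$. For $\varphi\in L^2(\mu;\mathbb R^d)$, put $\bar\varphi=V_\varepsilon*(\varphi\mu)/v$. By Jensen's inequality, $\int v|\bar\varphi|^2\le\int|\varphi|^2d\mu$.

**Lemma 5.** Let $\mu\in\mathcal P_2$ and $u=u[\mu]$.

(i) We have $u\in C^1$ and $|u|+|Du|\le C(1+|x|^2)$, uniformly for bounded $m_2(\mu)$. The quantities $D(\mu)$ and $\|u\|_{L^2(\mu)}$ are bounded independently of $\mu$. Also $\sqrt p\in H^1$ and $\|\nabla\sqrt p\|_2^2\le\frac M4D(\mu)$.

(ii) For $\varphi\in L^2(\mu;\mathbb R^d)$,
$$\int\varphi\cdot u\,d\mu=-\int\bar\varphi\cdot\nabla p\,dy,\qquad\int\operatorname{div}u\,d\mu=D(\mu).$$

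(iii) The vector field on $\mathbb R^{dN}$ defining (1.4) is bounded and locally Lipschitz. Its divergence is almost everywhere $N\big(D(\mu^N)-\Sigma(\mu^N)\big)$, where
$$\Sigma(\mu^N)=\frac1N\int F''(v)\,\big(|\nabla V_\varepsilon|^2*\mu^N\big)\,dy$$
is bounded.

*Proof.* The functions $v$ and $P'(v)$ are bounded. By Cauchy–Schwarz, $|\nabla v|^2/v\le\varepsilon^{-2}\Gamma_\varepsilon*\mu$. Hence $D(\mu)$ and $\int|\nabla p|^2/v$ are bounded. The claim about $\sqrt p$ follows from $p\le Cv$ and $(P')^2/P\le MF''$.

We have $|F'(v(y))|\le C(1+|y|^2)$. This is clear if $F'(0+)$ is finite. Otherwise it follows from $|F'(s)|\le C(1+|\log s|)$ on $(0,1]$, the lower bound on $V$, and Chebyshev's inequality. This gives the regularity and growth of $u$.

For $0<\sigma\le1$ let
$$u_\sigma=-\nabla V_\varepsilon*F'(v+\sigma)=-V_\varepsilon*\big(F''(v+\sigma)\nabla v\big).$$
Then $u_\sigma\to u$ and $Du_\sigma\to Du$ pointwise as $\sigma\to0$, with the same quadratic bound. For bounded $\varphi$,
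$$\int\varphi\cdot u_\sigma\,d\mu=-\int vF''(v+\sigma)\,\bar\varphi\cdot\nabla v,\qquad\int\operatorname{div}u_\sigma\,d\mu=\int F''(v+\sigma)|\nabla v|^2.$$
Since $F''(v+\sigma)\le C/v$, dominated convergence gives (ii) for bounded $\varphi$. By duality, $\|u\|_{L^2(\mu)}^2\le\int|\nabla p|^2/v$. Then (ii) extends to $L^2(\mu)$ by density.

For (iii), boundedness of the field follows from (i). The derivative of $u_\sigma[\mu^N](x_i)$ with respect to $x_j$ is
$$\delta_{ij}Du_\sigma(x_i)-\frac1N\int F''(v+\sigma)\,\nabla V_\varepsilon(x_i-y)\otimes\nabla V_\varepsilon(x_j-y)\,dy.$$
Since $Nv(y)\ge V_\varepsilon(x_l-y)$ for every $l$, the integrand is dominated by $C(\Gamma_\varepsilon(x_i-y)+\Gamma_\varepsilon(x_j-y))$. So these derivatives are locally bounded uniformly in $\sigma$ and converge pointwise, and $\Sigma$ is bounded. Taking the trace and using (ii) gives the formula. ∎

Solutions of (1.2) exist for every datum in $\mathcal P_2$. Indeed, particle solutions are global and equi-Lipschitz in $W$. One can pass to the limit in them, because $u[\mu]$ converges locally uniformly when $\mu$ converges narrowly with bounded second moments. We do not need uniqueness.

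By Lemma 5 and [AGS, Theorem 8.3.1 and Proposition 8.1.8], every solution is Lipschitz in $W$ and is the push-forward of $\mu_0$ by the flow of $u[\mu_t]$. Liouville's formula for the Jacobian then gives, when $H(\mu_0)<\infty$,
$$\int_0^tD(\mu_s)\,ds=H(\mu_0)-H(\mu_t).\tag{2.3}$$
This is the entropy dissipation used in [LM, CEW]. If $f_t$ is the joint density of the particles, the same formula in $\mathbb R^{dN}$ gives
$$\mathbb E\int_0^tD(\mu^N_s)\,ds=\frac{H(f_0)-H(f_t)}N+\mathbb E\int_0^t\Sigma(\mu_s^N)\,ds.\tag{2.4}$$
Compare [KP, (1.38)], where the entropy per particle and the scale $(N\varepsilon^{d+2})^{-1}$ of $\Sigma$ also control the error.

Finally, Gaussians minimise $H$ at fixed second moment, so
$$-H(\mu_t)\le\tfrac d2\log\big(\tfrac{2\pi e}d\,m_2(\mu_t)\big),\qquad-\tfrac1NH(f_t)\le\tfrac d2\log\big(\tfrac{2\pi e}d\,\mathbb E\,m_2(\mu^N_t)\big).\tag{2.5}$$

## 3. A localised repulsion inequality

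For a continuous field $\varphi\in L^2(\mu;\mathbb R^d)$, define
$$\omega_\varphi(y)^2=\frac1{v(y)}\int|\varphi(x)-\varphi(y)|^2\,V_\varepsilon(x-y)\,d\mu(x).$$
Then $|\bar\varphi-\varphi|\le\omega_\varphi$ on $\{v>0\}$.

**Lemma 6.** Let $\xi\in L^2(\mu;\mathbb R^d)$ be locally Lipschitz and monotone, meaning $(\xi(x)-\xi(x'))\cdot(x-x')\ge0$. Let $\chi:\mathbb R^d\to[0,1]$ be Lipschitz. Suppose that $V$ is radial or that $\chi\equiv1$. Then
$$\int(x-\xi)\cdot u\,d\mu\le\int p\,(d-\chi\operatorname{div}\xi)+\int|\nabla p|\big(\chi\,\omega_{\mathrm{id}-\xi}+(1-\chi)\,\omega_{\mathrm{id}}\big)+2M\int p\,|\nabla\chi|\,\omega_\xi.$$

*Proof.* Choose continuous functions $0\le\vartheta_n\uparrow1$ on $(0,\infty)$, each vanishing near $0$. Set
$$Q_n(r)=\int_0^r\vartheta_nF'',\qquad p_n(y)=\int_0^{v(y)}\vartheta_nP'.$$
Then $p_n\in C^1_c$, $p_n\uparrow p$, and $\nabla p_n=v\nabla Q_n(v)=\vartheta_n(v)\nabla p$.

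Put $\beta=1-\chi$. We first prove
$$\int\beta\,\bar\xi\cdot\nabla p_n\le\int p_n\,\xi\cdot\nabla\chi+2M\int p\,|\nabla\chi|\,\omega_\xi.\tag{3.1}$$
This is trivial if $\chi\equiv1$, so assume that $V$ is radial. Write $V_\varepsilon(z)=f(|z|^2/2)$. Then $f\in C^1([0,\infty))$ and $f'\le0$, and both $f'(r)$ and $\sqrt r f'(r)$ are bounded. For $s\ge0$ define
$$\tilde v(y,s)=\int f\big(\tfrac12|x-y|^2+s\big)\,d\mu(x),\qquad b(y,s)=\int\xi(x)\,f\big(\tfrac12|x-y|^2+s\big)\,d\mu(x),$$
and $q=Q_n(\tilde v)$. These functions are $C^1$ on $\mathbb R^d\times[0,\infty)$. Since $\tilde v\le\min(v(y),f(s))$, the function $q$ has compact support.

Abbreviate $f'_x=f'(\frac12|x-y|^2+s)$. With $\nabla$ and $\operatorname{div}$ acting on $y$,
$$\begin{aligned}\nabla\tilde v\cdot\partial_sb-\partial_s\tilde v\operatorname{div}b&=\iint f'_xf'_{x'}\,\xi(x)\cdot\big[(y-x')-(y-x)\big]\,d\mu(x)\,d\mu(x')\\&=\frac12\iint f'_xf'_{x'}\,\big(\xi(x)-\xi(x')\big)\cdot(x-x')\,d\mu(x)\,d\mu(x')\ \ge0.\end{aligned}$$
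Multiply by $\beta Q_n'(\tilde v)\ge0$ and integrate over $\mathbb R^d\times[0,\infty)$:
$$0\le\iint\beta\,(\nabla q\cdot\partial_sb-\partial_sq\operatorname{div}b)=-\int\beta\,(b\cdot\nabla q)\big|_{s=0}\,dy+\iint\partial_sq\;b\cdot\nabla\beta.$$
For smooth $q$ the equality is an integration by parts, in which the two terms containing $\nabla\partial_sq$ cancel. It extends to $q\in C_c^1$ by approximation.

At $s=0$ we have $b\cdot\nabla q=\bar\xi\cdot\nabla p_n$. Therefore
$$\int\beta\,\bar\xi\cdot\nabla p_n\le\int\Xi\cdot\nabla\chi,\qquad\text{where }\ \Xi(y)=\int_0^\infty(-\partial_sq)\,b\,ds.$$
By Cauchy–Schwarz and the monotonicity of $f$, we have $|b-\tilde v\,\xi(y)|\le(\tilde vv)^{1/2}\omega_\xi(y)$. Also $-\partial_sq\ge0$. Substituting $\lambda=\tilde v(y,s)$ gives $\int_0^\infty(-\partial_sq)\tilde v\,ds=p_n$, and
$$|\Xi-p_n\xi|\le\omega_\xi\sqrt v\int_0^vP'(\lambda)\lambda^{-1/2}\,d\lambda\le2M\,p\,\omega_\xi.$$
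This proves (3.1).

Now let $\varphi=\mathrm{id}-\xi$. Then $\bar\varphi=\chi\bar\varphi+\beta\,\overline{\mathrm{id}}-\beta\bar\xi$ and $\chi\varphi+\beta\,\mathrm{id}=\mathrm{id}-\chi\xi$. Hence
$$-\int\bar\varphi\cdot\nabla p_n\le-\int(y-\chi\xi)\cdot\nabla p_n+\int|\nabla p|\,(\chi\omega_\varphi+\beta\omega_{\mathrm{id}})+\int\beta\,\bar\xi\cdot\nabla p_n.$$
The first term on the right equals $\int p_n(d-\chi\operatorname{div}\xi-\xi\cdot\nabla\chi)$. When we insert (3.1), the terms $\int p_n\xi\cdot\nabla\chi$ cancel.

Let $n\to\infty$. On the left, use dominated convergence and Lemma 5(ii). On the right, use monotone convergence, noting that $p\in L^1$ and $\operatorname{div}\xi\ge0$. ∎

## 4. Proof of Theorem 4

In this section $C$ depends only on $d,M,V$. We write $D=D(\mu)$.

### 4.1 Smoothing

Let $k=d+3$, and let $\eta$ be the probability density proportional to $(1+|z|)^{-k}$. For a parameter $\delta\ge\varepsilon$, put $\zeta=\eta_\delta*V_\varepsilon$. This kernel is even and positive, with $m_2(\zeta)\le C\delta^2$. It satisfies
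$$\zeta(y+z)\le(1+|z|/\delta)^k\,\zeta(y),\qquad|\nabla\zeta|\le\frac k\delta\,\zeta.\tag{4.1}$$
The convolution of $\zeta$ with a nonnegative measure is therefore either identically infinite, or finite everywhere and subject to the same two inequalities.

Let $\widetilde V(z)=(1+|z|)^{2k+2}V(z)$. Define $\theta\ge1$ on $\{v>0\}$ by $\theta^2=(\widetilde V_\varepsilon*\mu)/v$.

**Lemma 7.** If $G\ge0$ satisfies $G(y+z)\le(1+|z|/\varepsilon)^{2k}G(y)$ for all $y,z$, then
$$\int p\,\theta^2G\le C\int pG,\qquad\int|\nabla p|\,\theta\sqrt G\le C\Big(D\int pG\Big)^{1/2}.$$

*Proof.* Choose $R_0$ with $\int_{B_{R_0}}V\ge\frac12$, and put $\kappa(z)=2\sup_{B(z,R_0)}\widetilde V$. Then $\kappa$ is rapidly decreasing and $\widetilde V\le\kappa*V$. Since $\Pi$ is nondecreasing, $\Pi(s)r\le P(s)+P(r)$ for all $r,s$. Hence
$$p\,\theta^2\le\Pi(v)\,\kappa_\varepsilon*v\le\|\kappa\|_1\,p+\kappa_\varepsilon*p.$$
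Integrating against $G$ gives the first inequality. The second follows from Cauchy–Schwarz and Lemma 5(i). ∎

**Lemma 8.** We have $\displaystyle\int\Big(\sqrt{P(\eta_\delta*v)}-\sqrt{\zeta*p}\Big)^2\le C\delta^2D$.

*Proof.* Put $\Psi(r,s)=(\sqrt{P(r)}-\sqrt{P(s)})^2$. For $s\le r$ we have $(s/r)^M\le P(s)/P(r)\le s/r$. Consequently
$$\Pi(r\vee s)(\sqrt r-\sqrt s)^2\le\Psi(r,s)\le M^2\,\Pi(r\vee s)(\sqrt r-\sqrt s)^2.\tag{4.2}$$
We claim that for $r\ge0$ and any random variable $S\ge0$ with finite mean $\bar s$,
$$\Psi(\bar s,r)\le2^{M+1}M^2\,\mathbb E\,\Psi(S,r).\tag{4.3}$$
If $\bar s\le r$, this follows from (4.2) and the convexity of $s\mapsto(\sqrt s-\sqrt r)^2$.

If $\bar s>r$, let $c=(\bar s+r)/2$. Then $\mathbb E[(S-r)\mathbf 1_{S\ge c}]\ge(\bar s-r)-(c-r)=c-r$. On $\{S\ge c\}$, (4.2) gives
$$\Psi(S,r)\ge\Pi(c)\,(S-r)\,\frac{\sqrt c-\sqrt r}{\sqrt c+\sqrt r}.$$
So $\mathbb E\,\Psi(S,r)\ge\Pi(c)(\sqrt c-\sqrt r)^2$. Since $\Pi(\bar s)\le2^{M-1}\Pi(c)$ and $\sqrt{\bar s}-\sqrt r\le2(\sqrt c-\sqrt r)$, (4.3) follows.

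Apply (4.3) with $r=v(y)$ and $S=v(y-z)$, where $z$ has law $\eta_\delta$. Integrating in $y$,
$$\big\|\sqrt{P(\eta_\delta*v)}-\sqrt p\big\|_2^2\le C\int\eta_\delta(z)\,\|\sqrt p(\cdot-z)-\sqrt p\|_2^2\,dz\le C\delta^2\|\nabla\sqrt p\|_2^2.$$
The same argument, with $s\mapsto s$, $p$, $\zeta$ in place of $P$, $v$, $\eta_\delta$, gives the same bound for $\|\sqrt{\zeta*p}-\sqrt p\|_2^2$. Lemma 5(i) concludes the proof. ∎

### 4.2 Differentiating the distance

Let $w_t=\zeta*\mu_t=\eta_\delta*v_t$. This is a bounded positive density with $W(w_t,\mu_t)\le C\delta$. The curve $w_t$ is Lipschitz in $W$ and solves the continuity equation with flux $\zeta*(u\mu_t)$.

Fix $t>0$ and drop it from the notation. Let $\nabla\psi$ be the Brenier map from $w$ to $\rho$. Since $w>0$, the convex function $\psi$ is finite on $\mathbb R^d$. Put
$$\xi=\zeta*\nabla\psi.$$
As $\int\zeta*|\nabla\psi|^2\,d\mu=m_2(\rho)<\infty$, (4.1) shows that $\xi$ is defined everywhere. It is monotone and belongs to $L^2(\mu)$.

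For almost every $t$,
$$\frac12\frac d{dt}W^2(w_t,\rho_t)\le X+Y,\qquad X=\int(x-\xi)\cdot u\,d\mu,\quad Y=\int(y-\nabla\psi^*)\cdot U\,d\rho.\tag{4.4}$$
This is the standard derivative formula. It follows by moving the optimal coupling with the tangent velocities of the two curves [AGS, Proposition 8.4.6]. The tangent velocity of $w$ may be replaced by $\zeta*(u\mu)/w$, because $\mathrm{id}-\nabla\psi$ is itself tangent [AGS, Proposition 8.5.2]. Fubini's theorem and $\zeta*\mathrm{id}=\mathrm{id}$ then give $X$.

The Hessian $D^2\psi$ is a positive semidefinite matrix-valued measure. Let $A$ be the density of its absolutely continuous part. Since $\rho$ has a density, $A$ is positive definite almost everywhere [Mc, Theorem 4.4]. Let $\lambda_i$ be its eigenvalues, and let $(\Delta\psi)^s$ be the singular part of $\Delta\psi$. Define
$$a=\sum_i|\lambda_i-1|,\qquad h=\zeta*\Delta\psi,\qquad h_s=\zeta*(\Delta\psi)^s,\qquad g=\zeta*a+h_s.$$
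Integration by parts against cutoffs, using (4.1), gives
$$0<h\le\frac k\delta\,\zeta*|\nabla\psi|<\infty\tag{4.5}$$
and $D\xi=\zeta*D^2\psi$. Hence, in operator norm,
$$\operatorname{div}\xi=h,\qquad|D\xi|\le h,\qquad|I-D\xi|\le g,\qquad|h-d|\le g\le h+d.\tag{4.6}$$

Both $h$ and $g$ satisfy (4.1). Integrating along the segment from $y$ to $x$ gives
$$|\xi(x)-\xi(y)|\le\varepsilon\,(1+|x-y|/\varepsilon)^{k+1}h(y),$$
and the same bound holds for $\mathrm{id}-\xi$ with $g$ in place of $h$. Thus
$$\omega_\xi\le\varepsilon\theta h,\qquad\omega_{\mathrm{id}-\xi}\le\varepsilon\theta g,\qquad\omega_{\mathrm{id}}\le\varepsilon\theta.\tag{4.7}$$

### 4.3 The term $Y$

Let $\Phi(a)=a^2/(1+a)$, which is convex, increasing and 1-Lipschitz on $[0,\infty)$. We prove
$$Y\le\int p\,\min\Big(2d,\ h-d-\frac{\Phi(g)}{4d}\Big)+C\delta^2D.\tag{4.8}$$

*Step 1: reduction to a bounded integrand.* For $\tau\in[0,1]$, put
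$$\nu_\tau=((1-\tau)\nabla\psi+\tau\,\mathrm{id})_\#w,\qquad J_\tau=\det((1-\tau)A+\tau I).$$
The optimal map from $\rho$ to $\nu_\tau$ is $(1-\tau)\mathrm{id}+\tau\nabla\psi^*$. So (2.1) gives $\tau Y\le\mathcal F(\nu_\tau)-\mathcal F(\nu_0)$.

By McCann's change of variables formula [Mc, Theorem 4.4], $\mathcal F(\nu_\tau)=\int F(w/J_\tau)J_\tau$. The integrand is convex in $\tau$ by McCann's condition, and it is integrable at $\tau=0$ and $\tau=1$. Monotone convergence of the difference quotients gives, with $J=\det A$,
$$Y\le\int w\,\Pi(w/J)\,(d-\operatorname{tr}A^{-1}).$$
We have $d-\operatorname{tr}A^{-1}\le\min(d,\log J)$. If $J\ge1$, this minimum is nonnegative and $\Pi(w/J)\le\Pi(w)$. If $J\le1$, it is nonpositive and $\Pi(w/J)\ge\Pi(w)$. In both cases the integrand is at most $P(w)\min(d,\log J)$. Therefore
$$Y\le\int P(w)\,\ell,\qquad\text{where }\ \ell=\max\big(-2d,\min(d,\log J)\big).\tag{4.9}$$

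*Step 2: a matrix inequality.* With $c_0=1/(96d^3)$, we claim that
$$\ell+c_0\ell^2\le\min\Big(2d,\ \operatorname{tr}A-d-\frac{\Phi(a)}{4d}\Big).\tag{4.10}$$
The bound by $2d$ is immediate. If $\log J\ge-2d$, then
$$\operatorname{tr}A-d-\ell\ge\sum_i(\lambda_i-1-\log\lambda_i)\ge\sum_i\frac{(\lambda_i-1)^2}{2\max(1,\lambda_i)}\ge\frac{\Phi(a)}{2d}.$$
If $\log J<-2d$, then $\operatorname{tr}A-d-\ell=\operatorname{tr}A+d\ge a\ge\Phi(a)$.

Moreover $\ell^2\le24d^2\Phi(a)$. For $a\le\frac12$ this holds because $|\ell|\le2a$, and for $a>\frac12$ it holds because $\Phi(a)\ge\frac16$. These bounds give (4.10).

*Step 3: changing the weight.* Put $\tilde p=\zeta*p$ and $e=\sqrt{P(w)}-\sqrt{\tilde p}$. Then
$$P(w)\,\ell=\tilde p\,\ell+2\sqrt{\tilde p}\,e\,\ell+e^2\ell\le\tilde p\,(\ell+c_0\ell^2)+(c_0^{-1}+d)\,e^2.$$
By (4.9) and Lemma 8,
$$Y\le\int p\;\zeta*(\ell+c_0\ell^2)+C\delta^2D.$$
Now convolve (4.10) with $\zeta$. We have $\zeta*\operatorname{tr}A=h-h_s$. By Jensen's inequality, $\zeta*\Phi(a)\ge\Phi(g-h_s)\ge\Phi(g)-h_s$. This proves (4.8).

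### 4.4 Conclusion for radial kernels

Apply Lemma 6 with
$$\chi=\min(1,4d/h),$$
which is Lipschitz by (4.1). Put $\gamma=\min(g,1)$ and $\mathcal G=\int p\gamma^2<\infty$. By (4.1) and (4.6):

- On $\{h\le4d\}$ we have $\chi=1$, $\nabla\chi=0$ almost everywhere, and $g\le5d\gamma$.
- On $\{h>4d\}$ we have $\gamma=1$, $\chi g\le5d$, and $h|\nabla\chi|\le4dk/\delta$.

Together with (4.7), these give
$$X\le\int p\,\big(d-\min(h,4d)\big)+6d\,\varepsilon\int|\nabla p|\,\theta\gamma+8dkM\,\frac\varepsilon\delta\int p\,\theta^2\gamma^2.$$
By Lemma 7 with $G=\gamma^2$, the last two terms are at most $C\varepsilon\sqrt{D\mathcal G}+C(\varepsilon/\delta)\mathcal G$.

Next, we have pointwise
$$d-\min(h,4d)+\min\Big(2d,\ h-d-\frac{\Phi(g)}{4d}\Big)\le-\frac{\gamma^2}{8d}.$$
On $\{h\le4d\}$ this follows from $\Phi(g)\ge\gamma^2/2$. On $\{h>4d\}$ the left side is at most $-d$. Adding (4.8) therefore gives
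$$X+Y\le-\frac{\mathcal G}{8d}+C\varepsilon\sqrt{D\mathcal G}+C\frac\varepsilon\delta\,\mathcal G+C\delta^2D.$$
Take $\delta=K_0\varepsilon$, with $K_0=K_0(d,M,V)\ge1$ so large that $C/K_0\le1/(16d)$. Young's inequality yields
$$X+Y\le C\delta^2D.\tag{4.11}$$
Integrate (4.4) in time and use $W(w_t,\mu_t)\le C\delta$ at times $0$ and $t$. This proves the theorem for radial $V$.

### 4.5 Conclusion for general kernels

Take $\delta=(\varepsilon^2R)^{1/3}\in[\varepsilon,R]$ and $\chi\equiv1$. Since $|\nabla\psi|\le R$, (4.5) and (4.6) give $1+g\le CR/\delta$. So $g^2\le C(R/\delta)\Phi(g)$.

The weight $G=\Phi(g)$ is admissible in Lemma 7, because $\Phi(\lambda a)\le\lambda^2\Phi(a)$ for $\lambda\ge1$. Lemmas 6 and 7, with (4.7) and (4.8), give
$$\begin{aligned}X+Y&\le-\frac1{4d}\int p\,\Phi(g)+C\varepsilon\Big(\frac R\delta\,D\int p\,\Phi(g)\Big)^{1/2}+C\delta^2D\\&\le C\Big(\frac{\varepsilon^2R}\delta+\delta^2\Big)D.\end{aligned}$$
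This is again (4.11), and we conclude as before. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Let $\mathcal D=\int_0^tD(\mu_s)\,ds$, which is finite by Lemma 5.

(a) Theorem 4 with $\rho_0=\mu_0$, together with (2.2) and $\varepsilon\le1$, gives
$$m_2(\mu_t)\le C\big(m_2(\mu_0)+(1+t)^2+\mathcal D\big).$$
By (2.3) and (2.5),
$$\mathcal D\le H(\mu_0)_++C\log\big(2+t+m_2(\mu_0)\big)+\tfrac d2\log(1+\mathcal D).$$
The last term is at most $\mathcal D/2+C$. Absorbing it and applying Theorem 4 again proves (a).

(b) By finite speed of propagation [Va], there is $R\ge1$ such that $S_t\mu_0$ is supported in $\overline B_R$ for $t\le T$. The same argument, using the second part of Theorem 4, bounds $\mathcal D$ independently of $\varepsilon$ and gives the rate $\varepsilon^{2/3}$. ∎

### Proof of Theorem 2

Write $\mu_t=\mu_t^N$ and $n=N\varepsilon^d$, and assume $n\ge2$. Put
$$Z=\varepsilon^2\,\mathbb E\int_0^TD(\mu_t)\,dt<\infty.$$
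Apply Theorem 4 to each realisation and use (2.2). This gives
$$\mathbb E\sup_{t\le T}W^2(\mu_t,S_t\mu_0)\le C(\varepsilon^2+Z),\qquad\mathbb E\sup_{t\le T}m_2(\mu_t)\le C(1+Z).\tag{5.1}$$
It remains to bound $Z$.

*Step 1: the pressure.* Lemma 6 with $\chi\equiv1$ and $\xi=2\,\mathrm{id}$, followed by Lemma 7 with $G\equiv1$, gives
$$\frac12\frac d{dt}m_2(\mu_t)=\int x\cdot u\,d\mu_t\ge d\int p-\varepsilon\int|\nabla p|\,\theta\ge\frac d2\int p-C\varepsilon^2D(\mu_t).$$
Hence
$$\mathbb E\int_0^T\!\!\int p\,dy\,dt\le C(1+Z).\tag{5.2}$$

*Step 2: the self-interaction.* We claim that every $N$-point empirical measure $\mu$ satisfies
$$\varepsilon^2\Sigma(\mu)\le C\,r(n)\Big(1+m_2(\mu)+\int p\Big).\tag{5.3}$$
By definition,
$$\varepsilon^2\Sigma(\mu)=\frac1n\iint F''(v(y))\,V_\varepsilon(x-y)\,\Gamma\Big(\frac{x-y}\varepsilon\Big)\,d\mu(x)\,dy.$$
We have $F''(v)\le MP(v)/v^2\le Cv^{\alpha-2}+Mp/v$. Since $\Gamma$ is bounded, the term $Mp/v$ contributes at most $Cn^{-1}\int p$. For the term $v^{\alpha-2}$, we split the $y$-integral at the radius $R=n^{1/(d+2)}$.

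At each atom $x$ of $\mu$ we have $v(y)\ge V_\varepsilon(x-y)/N$. Therefore
$$v(y)^{\alpha-2}V_\varepsilon(x-y)\le CN^{2-\alpha}\varepsilon^{-d(\alpha-1)}.$$
Substituting $y=x-\varepsilon z$, the region $|y|>R$ contributes at most
$$Cn^{1-\alpha}\iint\Gamma(z)\,\mathbf 1_{|x-\varepsilon z|>R}\,dz\,d\mu(x)\le Cn^{1-\alpha}R^{-2}(1+m_2(\mu))\le C\,r(n)(1+m_2(\mu)).$$

The region $|y|\le R$ contributes at most $Cn^{-1}\int_{B_R}v^{\alpha-1}$. If $\alpha=2$, this is at most $C/n$. If $\alpha<2$, Hölder's inequality gives
$$\int_{B_R}v^{\alpha-1}\le\Big(\int(1+|y|^2)\,v\Big)^{\alpha-1}\Big(\int_{B_R}(1+|y|^2)^{-\frac{\alpha-1}{2-\alpha}}\,dy\Big)^{2-\alpha}.$$
The first factor is at most $C(1+m_2(\mu))$. The second factor is at most

- $C$, if $\alpha>\alpha_*$;
- $C\log n$, if $\alpha=\alpha_*$;
- $CR^{d(2-\alpha)-2(\alpha-1)}=Cn^{2-\alpha-2/(d+2)}$, if $\alpha<\alpha_*$.

In each case it is at most $Cn\,r(n)$. This proves (5.3).

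*Step 3: closing the estimate.* Insert (2.5) and (5.1)–(5.3) into (2.4):
$$Z\le\varepsilon^2\Big(H_0+C+\tfrac d2\log(1+Z)\Big)+C\,r(n)(1+Z).$$
We have $\frac d2\log(1+Z)\le Z/4+C$. Choose $n_0$ so that $Cr(n)\le\frac14$ for $n\ge n_0$. Then $Z\le C\big(\varepsilon^2(1+H_0)+r(n)\big)$, and (5.1) finishes the proof. ∎

## 6. Proof of Theorem 3

Here $F'(s)=\frac m{m-1}s^{m-1}$, up to an additive constant that does not affect $u$.

**(a)** Let $\mu_0=\mathbf 1_E$. As long as the flow has moved no point by more than $\varepsilon$, we have $v\le\int\sup_{B(z,1)}V\,dz$. Hence $|u|\le\Lambda/\varepsilon$, with $\Lambda=\Lambda(m,V)$. By continuity, every point moves by at most $\Lambda t/\varepsilon$ up to time $t\le\varepsilon^2/\Lambda$.

Fix a time-shifted Barenblatt solution $\rho^B$ with $\rho^B(0,\cdot)\le\mathbf 1_{B_1}$, whose support at some time $\tau$ is $\overline B_3$. Fix $\lambda\in(0,1]$ with $\Lambda\tau\lambda\le\frac12$. Put $a=\lambda\varepsilon$ and $t=\tau a^2$. Then $\mu_t$ is supported within distance $a/2$ of $E$.

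Suppose $E\cap B(x_0,5a)=B(x_0,a)$. By the comparison principle [Va],
$$S_t\mu_0\ge\rho^B\big(\tau,(\cdot-x_0)/a\big).$$
So $S_t\mu_0$ gives mass at least $ca^d$ to the annulus $\{2a<|x-x_0|<3a\}$. This annulus is at distance at least $a/2$ from $\operatorname{supp}\mu_t$. If there are $L$ such centres with disjoint annuli, then
$$W^2(\mu_t,S_t\mu_0)\ge cLa^{d+2}.\tag{6.1}$$

Choose disjoint cubes $Q_j$ of side $2^{-j}$, $j\ge1$, in a bounded set. Choose $\varepsilon_j\to0$ so that $e(\varepsilon_j)\le2^{-jd}\varepsilon_j$ and $2^{-j}/(10a_j)$ is an integer, where $a_j=\lambda\varepsilon_j$. Divide $Q_j$ into cubes of side $10a_j$, and put a ball of radius $a_j$ at the centre of each. Let $E$ be the union of all these balls and one distant ball, chosen so that $|E|=1$.

For $\varepsilon=\varepsilon_j$ and $t=\tau a_j^2$, (6.1) gives
$$W(\mu_t,S_t\mu_0)\ge c\,2^{-jd/2}\varepsilon_j\ge c\,2^{jd/2}e(\varepsilon_j).$$

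**(b)** Let $\varepsilon=1/(5j)$, and divide $[0,1]^d$ into cubes of side $5\varepsilon$. Spread the mass of each cube uniformly over the concentric ball of radius $a=\varepsilon\exp(-c/(d\varepsilon^2))$. Then $\mu_0^\varepsilon\to\rho_0$ and $H(\mu_0^\varepsilon)=c\varepsilon^{-2}+O(1)$.

As long as every cluster stays within distance $\varepsilon$ of its centre, the mollified clusters have disjoint supports. Then $v\le5^d\|V\|_\infty$, so $|Du|\le\Lambda'\varepsilon^{-2}$ with $\Lambda'=\Lambda'(m,V)$. Each cluster therefore has diameter at most $2a\exp(\Lambda't/\varepsilon^2)$.

Its barycentre does not move. Indeed, by Lemma 5(ii), the integral of $u$ over the cluster equals $-\int\nabla p$ over the mollified cluster, which is zero.

For $t\le c/(2d\Lambda')$ and small $\varepsilon$, the diameter bound is less than $\varepsilon$. By continuity, every cluster stays within distance $\varepsilon$ of its centre on this interval. Hence $\mu_t^\varepsilon\to\rho_0$ there.

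**(c)** Suppose $N\varepsilon^d\le n_1$. Divide a cube of side $4n_1^{1/d}$ into $N$ equal cubes. Their side $l$ is at least $4\varepsilon$. Independently place one particle uniformly in the ball of radius $l/4$ at each centre, and assign the labels by a uniform random permutation. Then $K$ is bounded, and
$$\frac1NH(f_0)=-\frac{\log N!}N-\log|B_{l/4}|=O(1).$$
The empirical measures converge to the uniform measure on the large cube. Any two particles are at least $2\varepsilon$ apart, so all velocities vanish, as in (b). ∎
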